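\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\TL}{\mathrm{TeamLTL}}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathsf X}
\newcommand{\F}{\mathsf F}
\newcommand{\G}{\mathsf G}
\newcommand{\U}{\mathbin{\mathsf U}}
\newcommand{\W}{\mathbin{\mathsf W}}
\newcommand{\A}{\mathsf A}
\newcommand{\Aone}{\mathsf A^{1}}
\newcommand{\bor}{\varovee}
\newcommand{\Tr}{\mathrm{Traces}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\st}{\mathit{st}}
\newcommand{\Ok}{\mathrm{Ok}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\fit}{\mathrm{fit}}

\title{Linear-time Temporal Logic with Team Semantics:\\ Model Checking is $\Sigma^1_1$-Complete}
\author{Claude}
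\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of model checking for linear temporal logic with synchronous team semantics (TeamLTL), whose decidability has been open since the logic was introduced. The problem is $\Sigma^1_1$-complete. Hardness needs no additional atoms or connectives, and holds for the fixed formula $\G(\neg a\lor\F b)\lor\G(\neg c\lor\F d)$. The upper bound holds even with Boolean disjunction and arbitrary generalised atoms. The hard formula is minimal in two respects: model checking is decidable for formulae with at most two splitjunctions, and for formulae of temporal depth one. We also classify the problem for every set of temporal modalities. Finally, with inclusion atoms, Boolean disjunction and the universal subteam quantifier, model checking is equivalent to truth in third-order arithmetic.
\end{abstract}

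\section{Introduction}

Linear-time temporal logic (LTL) specifies a system by constraining each of its executions separately~\cite{Pnueli}. Requirements that compare executions, such as noninterference, are called \emph{hyperproperties} and lie outside its scope. One way to express them is to add quantifiers over traces, as in HyperLTL and HyperQPTL, both of which have decidable model checking~\cite{Clarkson,Rabe}. Another, due to Krebs, Meier, Virtema and Zimmermann~\cite{KMVZ18}, keeps the syntax of LTL and evaluates formulae on sets of traces, called \emph{teams}. In the resulting logic TeamLTL, time advances on all traces in lockstep, and a disjunction, or \emph{splitjunction}, divides the team into two parts.

For example, $\G(\neg a\lor\F b)$ says that all executions which issue a request $a$ at the same moment receive a response $b$ at a common moment. The formula
\[
\Phi:=\G(\neg a\lor\F b)\ \lor\ \G(\neg c\lor\F d)
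\]
says that the executions fall into two groups, each with a response property of this kind.

Whether model checking for TeamLTL is decidable was left open in~\cite{KMVZ18}, and the question is repeated in~\cite{VHFKY,KMVZ24,Fortin,BLMM}. The problem is known to be PSPACE-hard, and to be in PSPACE for formulae without splitjunctions~\cite{KMVZ18}. Undecidability was known only for proper extensions. L\"uck~\cite{Luck} showed that Boolean negation $\sim$ makes the problem equivalent to third-order arithmetic. Virtema, Hofmann, Finkbeiner, Kontinen and Yang~\cite{VHFKY} proved $\Sigma^0_1$-hardness with inclusion atoms $\subseteq$ and Boolean disjunction $\bor$, and $\Sigma^1_1$-hardness when the subteam quantifier $\A$ is added as well. They also proved decidability for the \emph{left-flat} fragment, and asked whether TeamLTL translates to HyperQPTL.

\medskip\noindent\textbf{Our contribution.}
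Table~\ref{tab} lists the results. We show that model checking the single formula $\Phi$ is $\Sigma^1_1$-hard. This strengthens the undecidability theorem of~\cite{VHFKY} in three ways: both extensions of the logic are removed, the formula is fixed, and the bound rises from $\Sigma^0_1$ to $\Sigma^1_1$. It also rules out a translation to HyperQPTL. We prove a matching upper bound, which covers $\bor$ and all generalised atoms, and we determine the exact complexity in the presence of $\A$.

We then approach the frontier from the decidable side. Our \emph{one-sided} fragment contains both the left-flat and the splitjunction-free formulae. Its decidability shows that neither the three splitjunctions of $\Phi$ nor its temporal depth two can be reduced.

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l}
Logic & Previously & This paper\\\hline\hline
$\TL$ & PSPACE-hard~\cite{KMVZ18} & $\Sigma^1_1$-complete [Thm.~\ref{thm:complete}]\\
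$\TL(\mathrm{dep})$ & NEXPTIME-hard~\cite{KMVZ18} & $\Sigma^1_1$-complete [Thm.~\ref{thm:complete}]\\
$\TL(\subseteq,\bor)$ & $\Sigma^0_1$-hard~\cite{VHFKY} & $\Sigma^1_1$-complete [Thm.~\ref{thm:complete}]\\
$\TL(\subseteq,\bor,\A)$ & $\Sigma^1_1$-hard~\cite{VHFKY} & third-order arithmetic [Thm.~\ref{thm:third}]\\
$\TL$ with only $\U$ & & $\Sigma^0_1$-complete [Thm.~\ref{thm:modal}]\\
$\TL$ with only $\W$ & & $\Pi^0_1$-complete [Thm.~\ref{thm:modal}]\\
one-sided formulae & subfragments decidable~\cite{KMVZ18,VHFKY} & decidable [Thm.~\ref{thm:onesided}]
\end{tabular}
\caption{Complexity of model checking.}\label{tab}
\end{table}

\medskip\noindent\textbf{Related work.}
The closest work is~\cite{VHFKY}, which also reduces from counter machines. There a counter value is the size of a subteam, and is manipulated using $\subseteq$ and $\bor$. Here it is the waiting time of an eventuality, and the team consists of the possible \emph{errors} of a computation. Our treatment of simple formulae in Section~\ref{sec:dec} builds on the translation of left-flat formulae in~\cite{VHFKY}.

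Bozzelli, Litak, Mittelmann and Murano~\cite{BLMM} replace the splitjunction by $\bor$ and intuitionistic implication. They obtain a decidable fragment by restricting antecedents, much as we restrict one side of each splitjunction. Simulating second-order quantifiers with intuitionistic implication is an idea from first-order team logic~\cite{AV,Yang}, which we adapt in Theorem~\ref{thm:third}. Asynchronous team semantics are studied in~\cite{GMOV,KSV}. Among quantifier-based logics, satisfiability for HyperLTL is $\Sigma^1_1$-complete~\cite{Fortin}.

\section{Basics of TeamLTL}

Formulae are built from $\top$, $\bot$ and literals $p,\neg p$ by $\land,\lor,\X,\U,\W$. We put $\F\varphi:=\top\U\varphi$ and $\G\varphi:=\varphi\W\bot$. The constant $\top$ is primitive, so $\F$ hides no splitjunction. A \emph{trace} $t$ is an infinite sequence $t[0]t[1]\cdots$ of sets of propositions, and a \emph{team} is a set of traces. For a team $T$ and $i\in\N$, the formula $\top$ always holds, $\bot$ holds iff $T=\emptyset$, and
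\begin{align*}
(T,i)&\models \ell &&\text{iff the literal $\ell$ is true in $t[i]$ for all $t\in T$},\\
(T,i)&\models\varphi\land\psi &&\text{iff $(T,i)\models\varphi$ and $(T,i)\models\psi$},\\
(T,i)&\models\varphi\lor\psi &&\text{iff $T=T_1\cup T_2$ with $(T_1,i)\models\varphi$ and $(T_2,i)\models\psi$},\\
(T,i)&\models\X\varphi &&\text{iff $(T,i+1)\models\varphi$},\\
(T,i)&\models\varphi\U\psi &&\text{iff for some $k\ge i$, $(T,k)\models\psi$ and $(T,m)\models\varphi$ for $i\le m<k$},\\
(T,i)&\models\varphi\W\psi &&\text{iff $(T,i)\models\varphi\U\psi$, or $(T,m)\models\varphi$ for all $m\ge i$}.
\end{align*}
We write $T\models\varphi$ for $(T,0)\models\varphi$.

We use the following extensions. The formula $\varphi\bor\psi$ holds iff $\varphi$ or $\psi$ holds, and $\A\varphi$ holds iff $\varphi$ holds on every subteam. A \emph{generalised atom} is given by LTL formulae $\psi_1,\dots,\psi_k$ and a set $B$ of subsets of $\{0,1\}^k$. The \emph{type} of $t$ at time $i$ is the tuple of classical truth values of the $\psi_j$ on $(t,i)$. The atom holds on $(T,i)$ iff the set of types of the traces in $T$ at time $i$ belongs to $B$. Examples are constants, literals, dependence atoms, the non-emptiness atom ${\sim}\bot$, and the following two.
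\begin{itemize}
\item The \emph{inclusion atom} $\bar\varphi\subseteq\bar\psi$ says that every tuple of values taken by $\bar\varphi$ in the team is also taken by $\bar\psi$.
\item The atom $\Aone\psi$ says that every trace in the team satisfies $\psi$. It is equivalent to $\psi\subseteq\top$.
\end{itemize}

Let $\TL^+$ extend $\TL$ with $\bor$ and all generalised atoms. Let $\TL^{\downarrow}$ be its fragment in which every $B$ is closed under subsets. By induction, formulae of $\TL^\downarrow$ are \emph{downward closed}: they remain true on subteams.

In~\cite{VHFKY}, $\Aone$ may also be applied to team formulae, which are then evaluated on singletons. This adds nothing to $\TL^+$. Truth on $\emptyset$ is computable and independent of time, and $\varphi\lor\psi$ holds on $\{t\}$ iff one disjunct holds on $\{t\}$ and the other on $\{t\}$ or $\emptyset$. So, by induction, truth on $\{t\}$ is effectively an LTL property of $t$.

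A \emph{Kripke structure} $K$ is a finite graph with an initial state, whose states are labelled by sets of propositions. The labels of its infinite initial paths form the team $\Tr(K)$. \emph{Model checking} asks whether $\Tr(K)\models\varphi$. \emph{Satisfiability} asks whether some non-empty team satisfies $\varphi$.

S1S is the monadic second-order logic of $(\N,<)$, in which a trace is a tuple of sets. By B\"uchi's theorem~\cite{Buchi}, S1S is decidable, and its formulae translate effectively into B\"uchi automata. The \emph{closure} $\cl(P)$ of a team $P$ consists of the traces all of whose finite prefixes are prefixes of traces in $P$. The next lemma lets us describe teams in S1S instead of building Kripke structures.

\begin{lemma}\label{lem:kripke}
From an S1S definition of a non-empty team $P$ and a fresh proposition $\st$, one can compute $K$ with $\Tr(K)=\{\{\st\}\cdot t\mid t\in\cl(P)\}$. For every $\TL$-formula $\varphi$ without $\st$, we have $P\models\varphi$ iff $(\Tr(K),1)\models\varphi$.
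\end{lemma}
\begin{proof}
Take a B\"uchi automaton for $P$ and delete the states from which no accepting run starts. By K\"onig's lemma, the traces that have an infinite run are now exactly those in $\cl(P)$. The states of $K$ are the transitions of the automaton, labelled by their letters, with edges between consecutive transitions. Add an initial state labelled $\{\st\}$, with edges to the transitions that leave an initial state of the automaton.

It remains to show that $(T,i)\models\varphi$ iff $(\cl(T),i)\models\varphi$. One direction is downward closure. The other is an induction on $\varphi$. Constants and literals are immediate, $\lor$ uses $\cl(T_1\cup T_2)=\cl(T_1)\cup\cl(T_2)$, and the other operators do not change the team.
\end{proof}

\section{Undecidability of TeamLTL}\label{sec:undec}

We first show that $\Phi$ can choose two functions on $\N$, subject to constraints imposed by the team. A \emph{schedule} is a function $f$ from $\N$, or an initial segment of $\N$, to $\N$, with $f(i)\ge i$ for all $i$. Schedules $f,g$ \emph{avoid} a set $Z\subseteq\N^4$ if $(i,f(i),k,g(k))\notin Z$ whenever $f(i)$ and $g(k)$ are defined.

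The \emph{probe} $t(i,j,k,l)$ is the trace over $\{a,b,c,d\}$ in which
\begin{center}
$a$ holds only at $i$,\quad $b$ fails only at $j$,\quad $c$ holds only at $k$,\quad $d$ fails only at $l$.
\end{center}
Let $P_Z:=\{t(i,j,k,l)\mid(i,j,k,l)\in Z\}$.

\begin{lemma}\label{lem:probe}
$P_Z\models\Phi$ iff some pair of schedules on $\N$ avoids $Z$.
\end{lemma}
\begin{proof}
By downward closure, $(S,i)\models\neg a\lor\F b$ iff there is a time $j\ge i$ such that every trace of $S$ with $a$ at $i$ has $b$ at $j$. Say that $t$ \emph{obeys} $f$ if $a\in t[i]$ implies $b\in t[f(i)]$ for all $i$. Then $S\models\G(\neg a\lor\F b)$ iff some schedule $f$ is obeyed by all traces of $S$. The same holds for the second disjunct, with $c,d$ and a schedule $g$.

Thus a team satisfies $\Phi$ iff there are $f,g$ such that each of its traces obeys $f$ or obeys $g$. The probe $t(i,j,k,l)$ obeys neither exactly when $f(i)=j$ and $g(k)=l$.
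\end{proof}

A \emph{non-deterministic 2-counter machine} $M$ has instructions labelled $0,\dots,n-1$, each of one of the forms
\[
C_r^+\text{ goto }\{q_1,q_2\},\qquad C_r^-\text{ goto }\{q_1,q_2\},\qquad \text{if $C_r=0$ goto $q_1$ else goto $q_2$},
\]
where $r\in\{1,2\}$. A counter with value $0$ cannot be decremented. A configuration $(q,v_1,v_2)$ consists of a label and the two counter values, and computations start in $(0,0,0)$. Given $M$ and a label $\beta$, it is $\Sigma^1_1$-hard to decide whether some computation visits $\beta$ infinitely often~\cite{AH}. By Minsky's theorem~\cite{Minsky}, it is $\Sigma^0_1$-hard to decide whether some computation reaches $\beta$, and $\Pi^0_1$-hard to decide whether there is an infinite computation.

We split the successor relation by counters. If instruction $q$ mentions $C_r$, let $\Delta_r(q,v,q',v')$ say that executing $q$ with $C_r=v$ can lead to label $q'$ with $C_r=v'$. Otherwise let it say that $v'=v$. Then $(q',v_1',v_2')$ is a successor of $(q,v_1,v_2)$ iff $\Delta_r(q,v_r,q',v_r')$ holds for $r=1,2$.

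Each configuration will occupy three consecutive arguments of a schedule. We say that $f$ \emph{encodes} the computation $(q_s,v_{s,1},v_{s,2})_s$, with \emph{timer values} $v_{s,0}\in\N$, if
\[
f(3s+r)=(3s+r)+n\,v_{s,r}+q_s\qquad\text{for all steps $s$ and all $r\in\{0,1,2\}$}.
\]
Consider a quadruple $(i,j,k,l)$ with $i\le j$ and $k\le l$. Write
\[
j-i=nv+q,\qquad l-k=nv'+q',\qquad 0\le q,q'<n,\qquad r=i\bmod 3 .
\]
Let $Z_M$ consist of the quadruples of this kind that satisfy one of the following conditions.
\begin{enumerate}
\item[(C1)] $k=i$ and $l\ne j$.
\item[(C2)] $k=i+1$, $r\ne2$ and $q'\neq q$.
\item[(C3)] $k=i\in\{1,2\}$ and $(q,v)\ne(0,0)$.
\item[(C4)] $k=i+3$, $r\ne0$, and $\Delta_r(q,v,q',v')$ fails.
\end{enumerate}
The set $Z_{M,\beta}$ contains, in addition, those that satisfy
\begin{enumerate}
\item[(C5)] $k=i+3$, $r=0$, $q\ne\beta$ and $v'\ne v-1$.
\end{enumerate}

\begin{lemma}\label{lem:conflict}
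\begin{enumerate}
\item S1S definitions of $Z_M$ and $Z_{M,\beta}$ are computable from $M$ and $\beta$.
\item Two schedules with common domain $\N$ or $\{0,\dots,3s+2\}$ avoid $Z_M$ iff they are equal and encode a computation of $M$.
\item Some pair of schedules on $\N$ avoids $Z_{M,\beta}$ iff some computation of $M$ visits $\beta$ infinitely often.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The numbers $r,q,q'$ are determined by residues modulo $3$ and $n$, so we may distinguish cases according to their values. The condition $v=0$ means $j<i+n$. For $k=i+3$ and $e\in\{-1,0,1\}$, the condition $v'=v+e$ means $l=j+3+ne+q'-q$. Conditions (C1)--(C5) therefore need only order, fixed offsets and fixed moduli, all of which are definable in S1S.

(2) Avoiding (C1) means that $f=g$. Given this, avoiding (C2) means that the arguments $3s,3s+1,3s+2$ carry the same label, so that each such block encodes a configuration and a timer value. Avoiding (C3) means that the first configuration is $(0,0,0)$. Avoiding (C4) means that each configuration is followed by a successor.

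(3) Avoiding (C5) means that $v_{s+1,0}=v_{s,0}-1$ whenever $q_s\ne\beta$. Timer values are natural numbers, so this forces $\beta$ to occur infinitely often. Conversely, if $\beta$ occurs infinitely often, let $v_{s,0}$ be the least $x\ge0$ with $q_{s+x}=\beta$.
\end{proof}

\begin{theorem}\label{thm:hard}
Given a Kripke structure $K$, deciding whether $\Tr(K)\models\Phi$ is $\Sigma^1_1$-hard.
\end{theorem}
\begin{proof}
Given $M$ and $\beta$, put $Z:=Z_{M,\beta}$. The team $P_Z$ is non-empty, and it is S1S-definable by Lemma~\ref{lem:conflict}(1). Compute $K$ from it by Lemma~\ref{lem:kripke}. No trace of $K$ has $a$ or $c$ at time $0$, so $\Phi$ holds at time $0$ iff it holds at time $1$. Hence $\Tr(K)\models\Phi$ iff $P_Z\models\Phi$. By Lemmas~\ref{lem:probe} and~\ref{lem:conflict}(3), this is the case iff some computation of $M$ visits $\beta$ infinitely often.
\end{proof}

As HyperQPTL has decidable model checking~\cite{Rabe}, we obtain the following.

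\begin{corollary}
No HyperQPTL sentence is equivalent to $\Phi$, even over finite Kripke structures.
\end{corollary}

\section{Exact Complexity of TeamLTL and Its Extensions}\label{sec:upper}

The semantics of $\lor$ quantifies over sets of traces, so on its face it gives only a third-order upper bound. We show that the splits need not be guessed. Once all other choices have been made, there is a canonical way to split.

An \emph{unfolding} of $\varphi\in\TL^+$ is a tree whose nodes are labelled with pairs of a subformula and a time. The root is labelled $(\varphi,0)$, and the children of a node at time $i$ are as follows.
\begin{itemize}
\item For $\psi\land\chi$ and $\psi\lor\chi$, they are $(\psi,i)$ and $(\chi,i)$. For $\psi\bor\chi$, there is just one of these two. For $\X\psi$, the only child is $(\psi,i+1)$.
\item For $\psi\U\chi$, they are $(\psi,i),\dots,(\psi,k-1),(\chi,k)$ for some $k\ge i$. For $\psi\W\chi$, they are either of this form or all $(\psi,m)$ with $m\geq i$.
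\item A node $v$ for an atom with set $B$ is a leaf, and is marked with some $R_v\in B$. Literals and constants count as atoms.
\end{itemize}
An unfolding is countable and has finite height. We call its $\lor$-nodes \emph{split nodes}.

A \emph{realisation} on $T$ assigns a team $T_v$ to each node $v$ as follows. The root gets $T$. The team of a split node is the union of the teams of its children, and every other node passes its team to all its children. At a leaf $v$, the set of types of $T_v$ at the time of $v$ is $R_v$. This restates the semantics, so $T\models\varphi$ iff some unfolding of $\varphi$ has a realisation on $T$.

Given an unfolding, define sets of traces $\Ok_v$ from the leaves upwards. At a leaf, $\Ok_v$ consists of the traces whose type at the time of $v$ lies in $R_v$. At a split node it is the union, and at any other node the intersection, of the sets of the children. Let $\Ok_v^*$ be the intersection of the sets $\Ok_u$ over all $u$ on the path from the root to $v$, inclusive.

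\begin{lemma}\label{lem:real}
An unfolding has a realisation on $T$ iff
\begin{enumerate}
\item[(a)] $T\subseteq\Ok_{\mathrm{root}}$, and
\item[(b)] for each leaf $v$ and each $\rho\in R_v$, some trace in $T\cap\Ok^*_v$ has type $\rho$ at the time of $v$.
\end{enumerate}
Moreover, if $\varphi\in\TL^\downarrow$, then $T\models\varphi$ iff some unfolding of $\varphi$ satisfies (a).
\end{lemma}
\begin{proof}
In a realisation, $T_v\subseteq\Ok_v$ by induction from the leaves. Teams only shrink along a branch, so $T_v\subseteq T\cap\Ok_v^*$. This gives (a) and (b).

Conversely, put $T_v:=T\cap\Ok^*_v$. By (a), the root gets $T$. A child $v'$ of $v$ gets $T_v\cap\Ok_{v'}$. Since $T_v\subseteq\Ok_v$, these sets cover $T_v$ if $v$ is a split node, and equal $T_v$ otherwise. At a leaf, the types of $T_v$ form a subset of $R_v$, and by (b) they form all of $R_v$. If $B$ is closed under subsets, we can do without (b) by replacing the mark $R_v$ with that subset.
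\end{proof}

For an unfolding $D$, the \emph{truncation} $D_n$ consists of the nodes with time at most $n$. It is a finite tree. Define $\Ok^n_v$ by the same rules as $\Ok_v$, except that it contains all traces if the time of $v$ exceeds $n$. Then $\Ok^n_{\mathrm{root}}$ is defined by an LTL formula $\lambda(D_n)$ that is computable from $D_n$: it is a Boolean combination of formulae $\X^i\psi$, where $\psi$ is an argument of an atom.

\begin{lemma}\label{lem:trunc}
For each node $v$, the sets $\Ok^n_v$ decrease with $n$, and $\Ok_v=\bigcap_n\Ok^n_v$.
\end{lemma}
\begin{proof}
We use induction from the leaves, and may assume that $n$ is at least the time of $v$. Leaves are immediate, and intersections commute with each other. At a split node, we use that $\bigcap_nE_n\cup\bigcap_nE'_n=\bigcap_n(E_n\cup E'_n)$ for decreasing sequences of sets.
\end{proof}

\begin{theorem}\label{thm:complete}
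Model checking is $\Sigma^1_1$-complete for $\TL$, for $\TL^+$, and for every logic between them.
\end{theorem}
\begin{proof}
Hardness is Theorem~\ref{thm:hard}. For membership, we guess the following countable objects, which can be coded by one set of natural numbers:
\begin{itemize}
\item an unfolding $D$ of $\varphi$;
\item for each leaf $v$ and each $\rho\in R_v$, an initial path of $K$, whose trace is to witness (b);
\item for each of these paths, the truth values at all times of the LTL subformulae of the atoms of $\varphi$.
\end{itemize}
It is an arithmetical condition that $D$ is an unfolding, that the paths are paths, and that the truth values obey the LTL semantics. By Lemma~\ref{lem:trunc}, it is also arithmetical that the paths witness (b).

By the same lemma, (a) holds for $T=\Tr(K)$ iff for every $n$, all traces of $K$ satisfy $\lambda(D_n)$. For each $n$ this is an instance of classical LTL model checking, which is decidable~\cite{SC}. So (a) is arithmetical in $D$, and Lemma~\ref{lem:real} yields a $\Sigma^1_1$ definition.
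\end{proof}

The theorem covers $\TL(\mathrm{dep})$, $\TL(\subseteq)$, $\TL(\subseteq,\bor)$ and $\TL(\bor,{\sim}\bot,\Aone)$. The next result strengthens the $\Sigma^0_1$ lower bound stated in~\cite{VHFKY} for satisfiability of $\TL(\subseteq,\bor)$.

\begin{theorem}\label{thm:sat}
Satisfiability is $\Sigma^1_1$-complete for every logic between $\TL(\subseteq)$ and $\TL^+$.
\end{theorem}

The quantifier $\A$ is not covered by our upper bound. Together with $\subseteq$ and $\bor$, it makes model checking as hard as full Boolean negation does.

\begin{theorem}\label{thm:third}
Model checking for $\TL(\subseteq,\bor,\A)$ is many-one equivalent to truth in third-order arithmetic.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:upper}.

\section{Decidable Fragments of TeamLTL}\label{sec:dec}

\subsection{The one-sided fragment}

In $\Phi$, each side of the outer splitjunction splits its team again at infinitely many times. We show that model checking is decidable when one side of every splitjunction is simpler than that. Disjunctions inside the arguments of an atom are classical, and do not count as splitjunctions.

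\begin{definition}
\emph{Basic} formulae $\xi$ and \emph{simple} formulae $\sigma$ are generated by
\begin{align*}
\xi&::=\top\mid\bot\mid p\mid\neg p\mid\Aone\psi\mid\xi\land\xi\mid\xi\lor\xi\mid\X\xi\mid\G\xi,\\
\sigma&::=\delta\mid\sigma\land\sigma\mid\sigma\lor\sigma\mid\sigma\bor\sigma\mid\X\sigma\mid\xi\U\sigma\mid\xi\W\sigma,
\end{align*}
where $\delta$ ranges over the $\TL^\downarrow$-formulae without splitjunctions. A $\TL^\downarrow$-formula is \emph{one-sided} if each of its splitjunctions has at least one simple argument.
\end{definition}

Basic formulae are simple, and simple formulae are one-sided. By induction, a basic formula holds on a team iff it holds classically on each trace, reading $\Aone\psi$ as $\psi$.

A formula is \emph{left-flat}~\cite{VHFKY} if each left argument $\psi$ of $\U$ or $\W$ is equivalent to $\Aone\psi$. Replacing these arguments by $\Aone\psi$ makes the formula simple. The formula $\G(\neg a\lor\F b)$ is one-sided, but is neither left-flat nor free of splitjunctions.

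\begin{lemma}\label{lem:simple}
For simple $\sigma$, one can compute S1S formulae $\adm(\bar Y,x)$ and $\fit(\bar Y,t,x)$ such that, for every $(T,i)$,
\[
(T,i)\models\sigma\quad\text{iff}\quad\text{there is $\bar Y$ with $\adm(\bar Y,i)$ and $\fit(\bar Y,t,i)$ for all $t\in T$.}
\]
\end{lemma}
\begin{proof}
Suppose first that $\sigma$ has no splitjunction. Use a set variable $Y_{\gamma,R}$ for each atom $\gamma$ of $\sigma$ and each $R$ in its set $B$. Let $\fit$ say that, for all $\gamma$, $R$ and $y\in Y_{\gamma,R}$, the $\gamma$-type of $t$ at time $y$ lies in $R$. Let $\adm$ say that $\sigma$ holds at $x$ as a classical LTL formula, where $\bor$ is disjunction and $\gamma$ is true exactly on $\bigcup_RY_{\gamma,R}$.

If all traces of $T$ fit, then $\gamma$ holds on $T$ at every time in $\bigcup_RY_{\gamma,R}$, because $B$ is closed under subsets. For the largest fitting $\bar Y$, these are exactly the times at which $\gamma$ holds. The claim follows, since $\sigma$ is monotone in its atoms.

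For the induction, give the subformulae disjoint parameters.
\begin{itemize}
\item For $\sigma_1\land\sigma_2$, take $\adm_1\land\adm_2$ and $\fit_1\land\fit_2$.
\item For $\sigma_1\lor\sigma_2$, take $\adm_1\land\adm_2$ and $\fit_1\lor\fit_2$.
\item For $\sigma_1\bor\sigma_2$, one further parameter bit selects which pair is used.
\item For $\X\sigma_1$, replace $x$ by $x+1$.
\item For $\xi\U\sigma_1$, add a time $k$ to the parameters. Let $\adm$ be $k\ge x\land\adm_1(\bar Y,k)$. Let $\fit$ say that $\fit_1(\bar Y,t,k)$ holds and that $t$ satisfies $\xi$ throughout $[x,k)$.
\item Finally, $\xi\W\sigma_1$ is equivalent to $(\xi\U\sigma_1)\bor\G\xi$. For $\G\xi$, let $\adm$ be true and let $\fit$ say that $(t,x)$ satisfies $\G\xi$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:onesided}
Model checking is decidable for one-sided formulae.
\end{theorem}
\begin{proof}
An S1S formula $\tau(t,\bar V)$ defines a team $T_{\bar V}$ for each value of its parameters. By induction on $\varphi$, and for all $\tau$ at once, we compute an S1S formula in $\bar V,x$ that expresses $(T_{\bar V},x)\models\varphi$. For atoms, the occurrence of a given type in $T_{\bar V}$ is expressed by quantifying over $t$. For $\land,\bor,\X,\U,\W$, we transcribe the semantics.

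Consider $\sigma\lor\chi$ with $\sigma$ simple. By Lemma~\ref{lem:simple} and the downward closure of $\chi$, it holds on $(T_{\bar V},x)$ iff there is $\bar Y$ with $\adm(\bar Y,x)$ such that
\[
\big(\{t\in T_{\bar V}\mid\neg\fit(\bar Y,t,x)\},\,x\big)\models\chi .
\]
The displayed team is S1S-definable from $\bar V$, $\bar Y$ and the time of the split, so the induction hypothesis applies to it. Since $\Tr(K)$ is S1S-definable and S1S is decidable, the theorem follows.
\end{proof}

\begin{corollary}
Model checking for $\TL$ is decidable for formulae with at most two splitjunctions, and for formulae of temporal depth at most one. With three splitjunctions and temporal depth two it is $\Sigma^1_1$-complete.
\end{corollary}
\begin{proof}
If there are at most two splitjunctions, then each of them has an argument with none. At temporal depth one, the arguments of $\U$ and $\W$ are propositional and hence basic, so the formula is simple. The last claim is witnessed by $\Phi$.
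\end{proof}

\subsection{Restricting the modalities}

We can also classify all fragments obtained by limiting the temporal operators.

\begin{theorem}\label{thm:modal}
Let $O\subseteq\{\X,\F,\G,\U,\W\}$. Model checking for the $\TL$-formulae with modalities in $O$ is
\begin{enumerate}
\item decidable, if $O\subseteq\{\X,\F\}$ or $O\subseteq\{\X,\G\}$;
\item $\Sigma^0_1$-complete, if ${\U}\in O\subseteq\{\X,\F,\U\}$;
\item $\Pi^0_1$-complete, if ${\W}\in O\subseteq\{\X,\G,\W\}$;
\item $\Sigma^1_1$-complete in all other cases.
\end{enumerate}
In cases 2--4, hardness holds for a fixed formula.
\end{theorem}
\begin{proof}
In case 1, all formulae are simple. In case 4, $O$ meets both $\{\F,\U\}$ and $\{\G,\W\}$, so $\Phi$ is expressible. The lower bounds in cases 2 and 3 are proved in Appendix~\ref{app:modal}.

For the upper bounds, call a truncation $D_n$ \emph{good} if all traces of $K$ satisfy $\lambda(D_n)$. This is decidable. By Lemmas~\ref{lem:real} and~\ref{lem:trunc}, $\Tr(K)\models\varphi$ iff some unfolding has only good truncations. In case 2, all unfoldings are finite, so this is a $\Sigma^0_1$ condition.

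In case 3, it is equivalent to the existence of a good truncation at every time $n$. Indeed, there are finitely many truncations at each time, and cutting a good one at an earlier time leaves it good. K\"onig's lemma then gives an infinite chain of good truncations. Its union is an unfolding, because a node for $\psi\W\chi$ that never receives a child $(\chi,k)$ receives all children $(\psi,m)$. The possible truncations at time $n$ can be listed effectively, so the condition is $\Pi^0_1$.
\end{proof}

\section{Conclusion}

Model checking for synchronous TeamLTL is $\Sigma^1_1$-complete. The full complexity is reached by a disjunction of two response properties, and neither Boolean disjunction nor generalised atoms increase it. With fewer splitjunctions, smaller temporal depth, or only one of $\F$ and $\G$, the problem is decidable.

Two questions remain. Our procedure for one-sided formulae goes through S1S and gives no elementary bound; what is the exact complexity of this fragment? And how does the complexity of $\TL(\subseteq,\bor,\A)$ depend on the nesting depth of $\A$?

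\appendix
\section{Remaining Proofs of Section~\ref{sec:upper}}\label{app:upper}

For propositional $\psi$, put $\mathsf E\psi:=(\top\subseteq\psi)$. On a non-empty team, it says that some trace currently satisfies $\psi$.

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Suppose that (a) and (b) of Lemma~\ref{lem:real} hold for a non-empty team. They still hold for the countable subteam that consists of one arbitrary trace and the witnesses for (b). We can guess this subteam together with the unfolding and the LTL truth values, and check (a) and (b) arithmetically as in Theorem~\ref{thm:complete}. This gives the upper bound.

For hardness, call the literals $a,\neg b,c,\neg d$ \emph{markers}. Let the LTL formula $\eta$ say that each marker holds exactly once. For a set $I$ of markers, define $\gamma_\emptyset:=\top$ and
\[
\gamma_I:=\bigwedge_{\mu\in I}\G\Big(\mathsf E\mu\land\big(\neg\mu\lor(\mu\land\gamma_{I\setminus\{\mu\}})\big)\Big).
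\]
Let $T$ be a non-empty team whose traces satisfy $\eta$. We claim that $(T,x)\models\gamma_I$ iff every assignment of times $\ge x$ to the markers in $I$ occurs in some trace of $T$. The formula says that, for all $\mu\in I$ and $y\ge x$, the traces with $\mu$ at $y$ form a non-empty team that satisfies $\gamma_{I\setminus\{\mu\}}$ at $y$. The claim follows by induction on $|I|$; from left to right, take for $\mu$ a marker with the least assigned time.

Let $Z:=Z_{M,\beta}$. Take a B\"uchi automaton for the complement of $P_Z$, and an LTL formula $\zeta$ saying that some fresh propositions spell an accepting run of it. With $I$ the set of all four markers, put
\[
\Theta:=(\eta\subseteq\top)\land\gamma_I\land\big((\zeta\subseteq\top)\lor\Phi\big).
\]
A non-empty model of $\Theta$ contains every probe, with some values for the fresh propositions. Probes in $P_Z$ cannot satisfy $\zeta$, so they all lie on the side of $\Phi$. By the proof of Lemma~\ref{lem:probe}, some pair of schedules avoids $Z$. Conversely, suppose that such a pair exists. Take all probes, and add accepting runs to those outside $P_Z$. This team satisfies $\Theta$. Lemma~\ref{lem:conflict}(3) completes the reduction.
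\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
The atoms and connectives in question are definable in $\TL(\sim)$, whose model checking problem reduces to third-order arithmetic~\cite{Luck,VHFKY}. This gives the upper bound.

For the lower bound, we use the truth of second-order sentences of the empty vocabulary in the set $2^\N$, under full semantics. Third-order arithmetic reduces to this problem. Indeed, a sentence can existentially quantify the structure of a complete ordered field on the domain, and then speak about natural numbers, reals and sets of reals. Equality is second-order definable. So we may assume that the given sentence is in negation normal form, has only atoms $R(x_1,\dots,x_\ell)$ with $\ell\ge1$, and quantifies each variable once. Let $k$ bound the arities.

\emph{The team.} Use propositions $z,e,p_1,\dots,p_k$, and a proposition $r_v$ for each variable $v$. A \emph{key} of an $\ell$-ary relation variable is a $k$-tuple $(u_1,\dots,u_\ell,\emptyset,\dots,\emptyset)$ of subsets of $\N$. A key of an individual variable is a $k$-tuple $(u,\emptyset,\dots,\emptyset)$ with $|u|\le1$. For a key $\kappa$ of $v$ and a bit $\varepsilon$, the \emph{$v$-entry} $\langle v,\kappa,\varepsilon\rangle$ is the following trace: $r_v$ always holds, $e$ has the constant value $\varepsilon$, each $p_j$ holds exactly on $\kappa_j$, and nothing else holds. The \emph{anchor} is the trace $\{z\}^\omega$.

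An \emph{assignment} $\alpha$ gives some of the variables $v$ a function $\alpha(v)$ from the keys of $v$ to bits. For a relation variable, this is the characteristic function of its value. An individual variable $x$ denotes the set of all $y\in\N$ such that $\alpha(x)$ maps the key $(\{y\},\emptyset,\dots,\emptyset)$ to $1$. The team $T_\alpha$ consists of the anchor, the entries $\langle v,\kappa,\alpha(v)(\kappa)\rangle$ for assigned $v$, and all $v$-entries for unassigned $v$.

\emph{Auxiliary formulae.} Implications between propositional formulae abbreviate their negation normal forms. Define
\begin{align*}
\mathrm{same}_v&:=\G\bigwedge_{j\le k}\big((r_v\to p_j)\bor(r_v\to\neg p_j)\big),\\
\mathrm{diff}_v&:=\F(\delta_1\bor\dots\bor\delta_k),\quad\text{where }\delta_j:=\mathsf E(r_v\land p_j)\land\mathsf E(r_v\land\neg p_j),\\
\mathrm{each}_v(\psi)&:=\A(\mathrm{diff}_v\bor\psi),\\
\mathrm{fun}_v&:=\mathrm{each}_v\big((r_v\to e)\bor(r_v\to\neg e)\big),\\
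\mathrm{clash}_v&:=\neg z\lor\big(\mathrm{same}_v\land\mathsf E(r_v\land e)\land\mathsf E(r_v\land\neg e)\big).
\end{align*}
On non-empty teams, $\mathrm{same}_v$ says that all $v$-entries have the same key, and $\mathrm{diff}_v$ says the opposite. Every formula of the logic holds on the empty team. Hence $\mathrm{each}_v(\psi)$ says that $\psi$ holds on every subteam whose $v$-entries share their key. It follows that $\mathrm{fun}_v$ says that the team is \emph{$v$-functional}: no key occurs in $v$-entries with both bits.

The formula $\mathrm{clash}_v$ holds on every team without the anchor. If the anchor is present, it must go to the right disjunct, which makes that part non-empty. In that case $\mathrm{clash}_v$ holds iff the team is not $v$-functional.

\emph{The translation.} Put
\begin{align*}
(\theta_1\land\theta_2)^*&:=\theta_1^*\land\theta_2^*, &(\exists v\,\theta)^*&:=(r_v\land\mathrm{fun}_v)\lor\theta^*,\\
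(\theta_1\lor\theta_2)^*&:=\theta_1^*\bor\theta_2^*, &(\forall v\,\theta)^*&:=\A(\mathrm{clash}_v\bor\theta^*).
\end{align*}
For atoms, put
\begin{align*}
R(x_1,\dots,x_\ell)^*&:=\mathrm{each}_R\big((r_R\to e)\bor\F\nu_1\bor\dots\bor\F\nu_\ell\big),\\
\nu_j&:=\big((r_R\to p_j)\land((r_{x_j}\land p_1)\to\neg e)\big)\bor\big((r_R\to\neg p_j)\land((r_{x_j}\land p_1)\to e)\big).
\end{align*}
For negated atoms, replace $r_R\to e$ by $r_R\to\neg e$. Every $\theta^*$ is downward closed, because formulae that begin with $\A$ are, and $\land,\lor,\bor$ preserve this property.

We show by induction that $T_\alpha\models\theta^*$ iff $\theta$ is true under $\alpha$, whenever $\alpha$ assigns all free variables and no bound variable of $\theta$. Conjunction and disjunction are immediate.

For an atom, the argument of $\mathrm{each}_R$ is downward closed. So it suffices to test the subteams that consist of one $R$-entry $\langle R,\kappa,\varepsilon\rangle$ of $T_\alpha$ and all traces of $T_\alpha$ that are not $R$-entries. On such a subteam, $\nu_j$ holds at time $y$ iff $\kappa_j$ and the value of $x_j$ disagree about $y$. The translation thus says that the entry whose key matches the values of $x_1,\dots,x_\ell$ has bit $1$, as required. Negated atoms are treated in the same way.

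For $\exists v$, the translation says that $\theta^*$ holds after removing some $v$-functional set of $v$-entries. By downward closure, we may take this set to be maximal. It then contains exactly one entry per key, and the possible remainders are exactly the teams $T_{\alpha[v\mapsto h]}$, with $h$ any function from the keys of $v$ to bits.

For $\forall v$, the translation says that $\theta^*$ holds on every $v$-functional subteam that contains the anchor. Each such subteam is contained in a maximal one, and the maximal ones are again the teams $T_{\alpha[v\mapsto h]}$. Downward closure completes the induction.

The team $T_\emptyset$ of the empty assignment is S1S-definable and equals its closure. For the structure $K$ that the first part of Lemma~\ref{lem:kripke} gives for it, a sentence $\theta$ is therefore true iff $\Tr(K)\models\X\theta^*$.
\end{proof}

\section{Remaining Proofs of Section~\ref{sec:dec}}\label{app:modal}

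We prove the lower bounds in cases 2 and 3 of Theorem~\ref{thm:modal}. On the structures of Lemma~\ref{lem:kripke}, both $\st\U(\neg\st\land\varphi)$ and $\st\W(\neg\st\land\varphi)$ hold at time $0$ iff $\varphi$ holds at time $1$. It therefore suffices to construct S1S-definable teams. In both cases below, definability follows as in Lemma~\ref{lem:conflict}(1).

\begin{proof}[Proof of $\Sigma^0_1$-hardness with only $\U$]
Consider
\[
\Phi_{\U}:=\big((\neg a\lor\F b)\U(\neg a\lor\F h)\big)\lor\big((\neg c\lor\F d)\U(\neg c\lor\F h')\big).
\]
A witness for the left disjunct is a schedule $f$ with finite domain $\{0,\dots,m\}$. A trace $t$ obeys it if $a\in t[i]$ implies $b\in t[f(i)]$ for $i<m$, and $a\in t[m]$ implies $h\in t[f(m)]$. A witness for the right disjunct is likewise a schedule $g$ on some $\{0,\dots,m'\}$. As in Lemma~\ref{lem:probe}, a team satisfies $\Phi_{\U}$ iff there are $f,g$ such that each trace obeys one of them.

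Take the probes $t(i,j,k,l)$ of $Z_M$. Let $h$ hold at time $y$ iff $y\neq j$, $i\equiv2\pmod3$ and $y-i\equiv\beta\pmod n$. Define $h'$ from $k,l$ in the same way. Call $f$ \emph{final} if $m\equiv2\pmod 3$ and $f(m)-m\equiv\beta\pmod n$, and similarly for $g$. A probe disobeys $f$ iff
\[
(i\le m\text{ and }f(i)=j)\quad\text{or}\quad(i=m\text{ and $f$ is not final}),
\]
and similarly for $g$.

If a computation reaches $\beta$, let $f=g$ encode it up to that step. These schedules are final and avoid $Z_M$, so the team satisfies $\Phi_{\U}$.

Conversely, let $f,g$ be witnesses. Assume $m\le m'$; the other case is symmetric. Then $f$ and the restriction of $g$ to $\{0,\dots,m\}$ avoid $Z_M$. Moreover, $f$ is final. Otherwise the probe $t(m,g(m)+1,m,g(m))$, which is present by (C1), would disobey both schedules. By Lemma~\ref{lem:conflict}(2), $f$ encodes a computation that ends with the label $\beta$.
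\end{proof}

\begin{proof}[Proof of $\Pi^0_1$-hardness with only $\W$]
Consider
\[
\Phi_{\W}:=\G\big(\neg a\lor(h\W b)\big)\lor\G\big(\neg c\lor(h'\W d)\big).
\]
A witness for the left disjunct is now a function $f\colon\N\to\N\cup\{\infty\}$ with $f(i)\ge i$. A trace obeys it if, whenever $a$ holds at $i$, the proposition $h$ holds throughout $[i,f(i))$, and $b$ holds at $f(i)$ in case $f(i)<\infty$. For $i\le j$, define three traces over $\{a,b,h\}$.
\begin{itemize}
\item In $L_=(i,j)$, $a$ holds only at $i$, $b$ fails only at $j$, and $h$ always holds. It disobeys $f$ iff $f(i)=j$.
\item In $L_>(i,j)$, $a$ holds only at $i$, $h$ fails only at $j$, and $b$ always holds. It disobeys $f$ iff $f(i)>j$.
\item In $L_\bot$, $a$ always holds, while $b$ and $h$ never do. It disobeys every $f$.
\end{itemize}
Define $R_=,R_>,R_\bot$ over $\{c,d,h'\}$ in the same way, for a witness $g$. A pair of such traces is read as one trace over all six propositions. With $N:=2n+3$, the team consists of the pairs
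\begin{align*}
&\big(L_=(i,j),R_=(k,l)\big)&&\text{for }(i,j,k,l)\in Z_M,\\
&\big(L_>(i,i),R_\bot\big),\quad\big(L_\bot,R_>(i,i)\big)&&\text{for }i<3,\\
&\big(L_=(i,j),R_>(i+3,j+N)\big),\quad\big(L_>(i+3,j+N),R_=(i,j)\big)&&\text{for }i\le j.
\end{align*}
Suppose that each of these traces obeys $f$ or $g$. The second line gives $f(i)=g(i)=i$ for $i<3$. The third gives $g(i+3)\le f(i)+N$ whenever $f(i)$ is finite, and the same with $f$ and $g$ exchanged. By induction, all values are finite. So $f$ and $g$ are schedules, and by the first line they avoid $Z_M$. By Lemma~\ref{lem:conflict}(2), $M$ has an infinite computation.

Conversely, let $f=g$ encode an infinite computation with all timer values $0$. These schedules avoid $Z_M$, and $f(i)=i$ for $i<3$. Counters grow by at most one per step, so $f(i+3)\le f(i)+N$ for all $i$. Hence every trace of the team obeys $f$ or $g$, and the team satisfies $\Phi_{\W}$.
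\end{proof}

\end{document}
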